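\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\cL}{\mathcal L}
\newcommand{\blam}{\boldsymbol\lambda}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\He}{He}
\DeclareMathOperator{\diag}{diag}

\title{Projection Constants of Polynomial Spaces via a Dimension Count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Defant, Galicer, Mansilla, Masty{\l}o, Muro and Zadunaisky used the
representation theory of the unitary group to find the projection constant
of the $d$-homogeneous polynomials on $n\times n$ matrices, and its
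asymptotics as $n\to\infty$. We give a short proof of their theorem without
representation theory. The limit needs no formula for the reproducing kernel:
the dimension of the space and one elementary moment bound force the kernel to
be asymptotically proportional to $(\tr U)^d$. The exact formula is one
Taylor coefficient of the Bochner--Hua integral formula, whose proof we
include. The same dimension count gives their limits on the torus and on real
and complex spheres. We also prove the characterization of subspaces with a
unique equivariant projection without the Peter--Weyl theorem.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

For a finite-dimensional subspace $X$ of a Banach space $Y$, let
$\blam(X,Y)$ be the infimum of the norms of the projections of $Y$ onto $X$.
The projection constant $\blam(X)$ is the supremum of these numbers over all
$Y$ that contain $X$ isometrically. By the Kadets--Snobar theorem it is at
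most $\sqrt{\dim X}$. It can be computed in any space of continuous functions
on a compact Hausdorff space \cite[Theorem~III.B.5]{Woj}:
\begin{equation}\label{eq:CK}
 \blam(X)=\blam(X,C(K))\qquad\text{whenever }X\subset C(K).
\end{equation}

We write $\cP_d(X)$ for the space of $d$-homogeneous polynomials on $X$, with
the supremum norm on the unit ball. If $\dim X=D$ and $d$ is fixed, then
\begin{equation}\label{eq:dim}
 \dim\cP_d(X)=\binom{D+d-1}{d}\sim\frac{D^d}{d!},\qquad D\to\infty.
\end{equation}
Let $\cL(\ell_2^n)$ be the space of complex $n\times n$ matrices with the
operator norm. The main result of Defant, Galicer, Mansilla, Masty{\l}o, Muro
and Zadunaisky \cite[Theorem~2.23]{DGMMMZ} expresses
$\blam(\cP_d(\cL(\ell_2^n)))$ as an explicit integral over the unitary group
$\cU_n$, and states that
\begin{equation}\label{eq:limit}
 \lim_{n\to\infty}\frac{\blam(\cP_d(X_n))}{\sqrt{\dim\cP_d(X_n)}}
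 =\frac{\Gamma(1+d/2)}{\sqrt{d!}}\qquad\text{for every }d\in\N
\end{equation}
when $X_n=\cL(\ell_2^n)$. Their proof uses the Peter--Weyl theorem, the
decomposition of symmetric powers into Schur modules, two expansions of the
Cauchy kernel in symmetric functions, and the moment theorem of Diaconis and
Shahshahani \cite{DS}. By separate computations they obtain \eqref{eq:limit}
for $\ell_\infty^n(\C)$ and $\ell_2^n(\C)$, and a limit involving Hermite
polynomials for $\ell_2^n(\R)$.

Our aim is a simpler proof of the full matrix theorem, stated below as
Theorem~\ref{thm:unitary}. It uses none of the four tools just listed, and
each of the other limits follows from the same argument.

\medskip
\textbf{The dimension count.}
In each case the polynomials form a space $S$ of functions on a compact
homogeneous space, and $\blam(S)=\|k\|_1$, where $k\in S$ represents
evaluation at a base point $x_0$. The limits in \cite{DGMMMZ} are found by
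computing $k$ and isolating its leading term. We use only that
$\|k\|_2^2=N:=\dim S$. For every $h\in S$ this gives
\begin{equation}\label{eq:key}
 \Bigl\|h-\frac{k}{\sqrt N}\Bigr\|_2^2
 =\|h\|_2^2-2\,\frac{\operatorname{Re}h(x_0)}{\sqrt N}+1 .
\end{equation}
On $\cU_n$, take $x_0=I$ and $h=(\tr U)^d/\sqrt{d!}$. Then
$h(I)\sim\sqrt N$ by \eqref{eq:dim}, and a crude estimate gives
$\|h\|_2\le1+o(1)$. Hence the right-hand side of \eqref{eq:key} tends to
zero. This identifies the kernel asymptotically. It also shows that the crude
estimate is asymptotically exact in every degree, which determines the
limiting law of $|\tr U|$ and hence the limit of $\|h\|_1$.

\medskip
\textbf{Earlier work.}
The averaging of projections is due to Rudin \cite{Rudin}. Ryll and
Wojtaszczyk \cite{RW} computed $\blam(\cP_d(\ell_2^n(\C)))$. The case $d=1$
of Theorem~\ref{thm:unitary} is from \cite{trace}, and Defant and Masty{\l}o
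\cite{DM} have recently reproved that case by Pietsch domination. Analogous
Gaussian limits on Hamming schemes appear in \cite{Hamming}. The framework of
\cite{DGMMMZ} rests on a characterization of the subspaces with a unique
equivariant projection. For real scalars this is also in Rieffel
\cite[Theorem~6.3]{Rieffel}. Both sources use characters and the density of
the sum of the isotypic components; our proof (Theorem~\ref{thm:accessible})
needs neither.

Several of our ingredients are classical. Approximating a reproducing kernel
by a nearly extremal function is a standard device for Bergman kernels, as in
Tian's peak sections \cite{Tian}. Petz and R\'effy \cite{PR} studied the
moments of $\tr U$ by expanding in the diagonal entries. Lemma~\ref{lem:BH}
is a case of the Cauchy formula of Bochner \cite{Bochner} and Hua \cite{Hua},
and Lemma~\ref{lem:sphere} is a form of Gelfand's symmetry trick. Our test
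functions are the leading terms found in \cite{DGMMMZ}. Our contribution is
the observation that \eqref{eq:dim} and \eqref{eq:key} suffice to certify
these terms, together with the resulting short route to the theorems.

\medskip
\textbf{A note on the prerequisites.}
Besides \eqref{eq:CK} and basic analysis (Haar measure, the maximum principle
and Stokes' theorem), we use only the \emph{method of moments}
\cite[Theorems~25.12, 30.1 and~30.2]{Bil}, in the following form. If all
moments of the real random variables $\zeta_n$ converge to those of a normal
or exponential variable $\zeta$, then
$\E\varphi(\zeta_n)\to\E\varphi(\zeta)$ for every continuous $\varphi$ of
polynomial growth. No result of \cite{DGMMMZ} is assumed. The decompositions
into spherical harmonics and Schur modules used there are bypassed rather
than reproved.

The proof of the matrix theorem consists of Subsections~\ref{ss:kernel},
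\ref{ss:core} and~\ref{ss:unitary}, together with the formula
\eqref{eq:sphere} for the moments of a coordinate on a sphere.

\section{Minimal projections in homogeneous $G$-spaces}

Scalars are real or complex unless specified, and inner products are linear
in the first variable.

\subsection{Kernels and accessibility}\label{ss:kernel}

Let a compact group $G$, with Haar probability measure $dg$, act continuously
and transitively on a compact Hausdorff space $K$, and fix $x_0\in K$. The
image of $dg$ under $g\mapsto gx_0$ is an invariant probability measure of
full support. The symbols $\E$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_p$
refer to this measure. Put $L_gf(x)=f(g^{-1}x)$. A subspace is
\emph{invariant} if every $L_g$ preserves it, and a linear map is
\emph{equivariant} if it commutes with every $L_g$.

Let $S\subset C(K)$ be an invariant subspace of finite dimension $N\geq1$,
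with orthonormal basis $f_1,\dots,f_N$. The orthogonal projection $\pi_S$
onto $S$ is equivariant, and
\[
 \pi_Sf(x)=\langle f,k_x\rangle,\qquad
 k_x:=\sum_{j=1}^N\overline{f_j(x)}\,f_j .
\]
Thus $k_x$ is the unique element of $S$ that represents evaluation at $x$ on
$S$, and uniqueness gives $k_{gx}=L_gk_x$. The function
$\|k_x\|_2^2=\sum_j|f_j(x)|^2$ is therefore constant, and its integral is
$N$. So $k:=k_{x_0}$ satisfies
\[
 \|k\|_2^2=N,\qquad \langle h,k\rangle=h(x_0)\quad(h\in S),
\]
and \eqref{eq:key} follows by expanding the square.

As in \cite{DGMMMZ}, we call $S$ \emph{accessible} if $\pi_S$ is the only
bounded equivariant projection of $C(K)$ onto $S$. The next statement is
Rudin's averaging principle.

\begin{proposition}\label{prop:rudin}
If $S$ is accessible, then $\blam(S)=\|\pi_S\colon C(K)\to S\|=\|k\|_1$.
\end{proposition}

\begin{proof}
If $P$ is a bounded projection of $C(K)$ onto $S$, then
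$f\mapsto\int_GL_g^{-1}PL_gf\,dg$ is an equivariant projection onto $S$ of
norm at most $\|P\|$. It must be $\pi_S$. By \eqref{eq:CK},
$\blam(S)=\|\pi_S\|=\sup_x\|k_x\|_1=\|k\|_1$.
\end{proof}

\begin{lemma}\label{lem:group}
Let $G$ act on $K=G$ by left multiplication, with $x_0$ the identity. If $S$
is also invariant under right translations, then $S$ is accessible.
\end{lemma}

\begin{proof}
The right translations $R_xf(y)=f(yx)$ are unitary and preserve $S$, so they
commute with $\pi_S$. Hence
$\pi_Sf(x)=(\pi_SR_xf)(x_0)=\int_Gf(yx)\overline{k(y)}\,dy$, that is,
\[
 \pi_Sf=\int_G\overline{k(y)}\,L_{y^{-1}}f\,dy,\qquad f\in C(G).
\]
Every bounded equivariant projection $Q$ onto $S$ therefore commutes with
$\pi_S$, and so $Q=\pi_SQ=Q\pi_S=\pi_S$.
\end{proof}

\subsection{The core of the argument}\label{ss:core}

We now let the group and the space depend on $n$.

\begin{lemma}\label{lem:compare}
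Let $S_n\subset C(K_n)$ be accessible subspaces of dimension $N_n$. Suppose
that $h_n\in S_n$ and $x_n\in K_n$ satisfy
\[
 \limsup_{n\to\infty}\|h_n\|_2\le1,\qquad
 \frac{h_n(x_n)}{\sqrt{N_n}}\longrightarrow1 .
\]
Then $\|h_n\|_2\to1$ and $\blam(S_n)/\sqrt{N_n}-\|h_n\|_1\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:key}, $h_n-k_{x_n}/\sqrt{N_n}$ tends to zero in $L_2$-norm, and
hence in $L_1$-norm. The function $k_{x_n}/\sqrt{N_n}$ has $L_2$-norm $1$
and, by Proposition~\ref{prop:rudin}, $L_1$-norm $\blam(S_n)/\sqrt{N_n}$.
\end{proof}

For complex polynomials we use the lemma in all degrees at once.

\begin{proposition}\label{prop:criterion}
Let $X_n$ be complex Banach spaces of finite dimension $D_n\to\infty$. Let
$K_n\subset X_n$ be compact homogeneous spaces such that, for every $m\in\N$,
restriction maps $\cP_m(X_n)$ isometrically onto an accessible subspace of
$C(K_n)$. Suppose that there are linear forms $Y_n$ on $X_n$ and points
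$x_n\in K_n$ with
\[
 Y_n(x_n)=\sqrt{D_n},\qquad
 \limsup_{n\to\infty}\E|Y_n|^{2m}\le m!\quad(m\in\N).
\]
Then \eqref{eq:limit} holds.
\end{proposition}

\begin{proof}
By \eqref{eq:dim}, Lemma~\ref{lem:compare} applies to
$h_n=Y_n^m/\sqrt{m!}\in\cP_m(X_n)$ for every $m$. Its first conclusion is
that $\E|Y_n|^{2m}\to m!=\int_0^\infty s^me^{-s}\,ds$. The method of moments,
applied to $|Y_n|^2$, then gives
\[
 \E|Y_n|^d\longrightarrow\int_0^\infty s^{d/2}e^{-s}\,ds=\Gamma(1+d/2).
\]
The second conclusion of the lemma, for $m=d$, now yields \eqref{eq:limit}.
\end{proof}

\subsection{Accessibility and isotypic components}

This subsection is used later only for spheres. A non-zero finite-dimensional
invariant subspace $V\subset L_2(K)$ is \emph{irreducible} if its only
invariant subspaces are $0$ and $V$. A \emph{copy} of $V$ is an invariant
subspace of $L_2(K)$ equivariantly isomorphic to $V$, and the span of all
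copies is the \emph{isotypic component} of $V$. Distinct components are
orthogonal, since the orthogonal projection from one irreducible subspace to
another is equivariant, hence zero or an isomorphism.

\begin{theorem}\label{thm:accessible}
For a finite-dimensional invariant subspace $S\subset C(K)$, the following
are equivalent.
\begin{enumerate}
\item $S$ is accessible.
\item $S$ is a finite sum of full isotypic components.
\item Every equivariant linear map $T\colon S\to C(K)$ has range in $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1)$\Rightarrow$(2). Taking orthogonal complements repeatedly, write $S$ as a
finite sum of irreducible subspaces. Let $V$ be one of them, and let
$J\colon V'\to V$ be an equivariant isomorphism from a copy $V'$. Then
$\pi_S+J\pi_{V'}(1-\pi_S)$ is a bounded equivariant projection onto $S$. So
$\pi_{V'}(1-\pi_S)$ vanishes on $C(K)$, and by density on $L_2(K)$. Taking
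adjoints gives $V'\subset S$.

(2)$\Rightarrow$(3). An equivariant map sends an irreducible subspace to zero
or to a copy of it.

(3)$\Rightarrow$(1). Let $Q$ be a bounded equivariant projection onto $S$,
and let $f\in C(K)$ be orthogonal to $S$. It suffices to show that $u:=Qf$ is
zero. As in the usual proof of Schur's orthogonality relations, put
\[
 Tv:=\int_G\langle v,L_gu\rangle\,L_gf\,dg,\qquad v\in S .
\]
This map is equivariant by the invariance of $dg$. Its range is orthogonal to
$S$, because every $L_gf$ is. Hence $T=0$ by (3), and
\[
 0=\langle QTu,u\rangle=\int_G|\langle u,L_gu\rangle|^2\,dg .
\]
The integrand is continuous and equals $\|u\|_2^4$ at the identity, so $u=0$.
\end{proof}

\section{Polynomial spaces in high dimensions}

We shall use the moments of a uniformly distributed unit vector $\xi$ in
$\C^q$ or $\R^q$:
\begin{equation}\label{eq:sphere}
 \E|\xi_1|^{2a}=
 \begin{cases}
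 \dfrac{a!}{q(q+1)\cdots(q+a-1)}\le\dfrac{a!}{q^a}&\text{in }\C^q,\\[12pt]
 \dfrac{1\cdot3\cdots(2a-1)}{q(q+2)\cdots(q+2a-2)}&\text{in }\R^q.
 \end{cases}
\end{equation}
These are the quotients $\E|\gamma_1|^{2a}/\E|\gamma|^{2a}$ for a standard
Gaussian vector $\gamma$, whose direction is uniform and independent of its
length $|\gamma|$. We also use the multinomial identity
\begin{equation}\label{eq:multi}
 \sum_{\alpha\in\N_0^n,\ |\alpha|=m}\frac{m!}{\alpha!}=n^m .
\end{equation}

\subsection{The torus}

Let $\mathcal T_d(\ell_\infty^n(\C))\subset\cP_d(\ell_\infty^n(\C))$ be the
space of tetrahedral polynomials, spanned by the monomials
$z_A=\prod_{j\in A}z_j$ with $|A|=d$.

\begin{theorem}\label{thm:torus}
The limit \eqref{eq:limit} holds for $X_n=\ell_\infty^n(\C)$. The quotient
$\blam(\mathcal T_d(\ell_\infty^n(\C)))/\binom nd^{1/2}$ has the same limit.
\end{theorem}

\begin{proof}
Restriction to $\mathbb T^n$ is isometric by the maximum principle, and both
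spaces are accessible by Lemma~\ref{lem:group}. Take $x_n=(1,\dots,1)$ and
$Y_n=n^{-1/2}\sum_jz_j$. Since the monomials are orthonormal,
\eqref{eq:multi} gives
\[
 \E|Y_n|^{2m}=n^{-m}\sum_{|\alpha|=m}\Bigl(\frac{m!}{\alpha!}\Bigr)^2\le m!,
\]
and Proposition~\ref{prop:criterion} applies.

The kernel of the tetrahedral space at $x_n$ is $\sum_{|A|=d}z_A$. So the
second quotient equals $\|h_n\|_1$, where
$h_n=\binom nd^{-1/2}\sum_{|A|=d}z_A$. We have $\|h_n\|_2=1$ and
$h_n(x_n)=\binom nd^{1/2}\sim(n^d/d!)^{1/2}$. Lemma~\ref{lem:compare},
applied in $\cP_d(\ell_\infty^n(\C))$, shows that the two limits agree.
\end{proof}

\subsection{Euclidean spheres}

Let $K$ be the unit sphere of $\ell_2^n(\mathbb K)$, where $\mathbb K=\R$ or
$\C$, and let $G$ be the orthogonal or unitary group. By homogeneity,
restriction identifies $\cP_d(\ell_2^n(\mathbb K))$ isometrically with an
invariant subspace $S\subset C(K)$.

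\begin{lemma}\label{lem:sphere}
The space $S$ is accessible.
\end{lemma}

\begin{proof}
Let $T\colon S\to C(K)$ be equivariant and let $x,y\in K$. The pairs $(x,y)$
and $(\bar y,\bar x)$ have the same Gram matrix, so some $g\in G$ satisfies
$gx=\bar y$ and $gy=\bar x$. Hence
\[
 (Tk_y)(x)=(Tk_{gy})(gx)=(Tk_{\bar x})(\bar y)
 =\sum_j\overline{f_j(\bar x)}\,(Tf_j)(\bar y).
\]
The function $x\mapsto\overline{f_j(\bar x)}$ is the polynomial $f_j$ with
conjugated coefficients, so $Tk_y\in S$. The functions $k_y$ span $S$, and
condition (3) of Theorem~\ref{thm:accessible} follows.
\end{proof}

Let $Z$ be a standard real Gaussian variable. The Hermite polynomial $\He_d$
is monic of degree $d$, has the parity of $d$, and satisfies
$\E\He_d(Z)^2=d!$.

\begin{theorem}\label{thm:spheres}
The limit \eqref{eq:limit} holds for $X_n=\ell_2^n(\C)$. In the real case,
for every $d\in\N_0$,
\[
 \lim_{n\to\infty}\frac{\blam(\cP_d(\ell_2^n(\R)))}{\sqrt{\binom{n+d-1}{d}}}
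 =\frac{\E|\He_d(Z)|}{\sqrt{d!}} .
\]
\end{theorem}

\begin{proof}
Take the base point $e_1$ and $Y_n(\xi)=\sqrt n\,\xi_1$. In the complex case
$\E|Y_n|^{2m}\le m!$ by \eqref{eq:sphere}, and
Proposition~\ref{prop:criterion} applies.

In the real case put $h_n=\He_d(Y_n)/\sqrt{d!}$. This function lies in $S$,
because $\xi_1^{d-2j}=\xi_1^{d-2j}|\xi|^{2j}$ on the sphere. The odd moments
of $Y_n$ vanish, and by \eqref{eq:sphere} its even moments tend to those of
$Z$. Therefore
\[
 \|h_n\|_2\to1,\qquad \|h_n\|_1\to\frac{\E|\He_d(Z)|}{\sqrt{d!}},\qquad
 h_n(e_1)=\frac{\He_d(\sqrt n)}{\sqrt{d!}}\sim\sqrt{\frac{n^d}{d!}} .
\]
Now apply \eqref{eq:dim} and Lemma~\ref{lem:compare}.
\end{proof}

\subsection{The unitary group}\label{ss:unitary}

For a partition $\mu\vdash d$ with $m_r$ parts equal to $r$, write
$\ell(\mu)=\sum_rm_r$ and $z_\mu=\prod_rr^{m_r}m_r!$. Let $dU$ be the Haar
probability measure on $\cU_n$.

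\begin{theorem}\label{thm:unitary}
For all $n,d\in\N$,
\begin{equation}\label{eq:exact}
 \blam\bigl(\cP_d(\cL(\ell_2^n))\bigr)=\int_{\cU_n}\Biggl|\,
 \sum_{\mu\vdash d}\frac{n^{\ell(\mu)}}{z_\mu}
 \prod_{j=1}^{\ell(\mu)}\tr(U^{\mu_j})\Biggr|\,dU .
\end{equation}
For fixed $d$,
\begin{equation}\label{eq:main}
 \lim_{n\to\infty}
 \frac{\blam\bigl(\cP_d(\cL(\ell_2^n))\bigr)}{\sqrt{\binom{n^2+d-1}{d}}}
 =\frac{\Gamma(1+d/2)}{\sqrt{d!}} .
\end{equation}
Equivalently, $n^{-d}\blam(\cP_d(\cL(\ell_2^n)))\to\Gamma(1+d/2)/d!$.
\end{theorem}

After a common first step, the two assertions are proved independently.

\subsubsection{Restriction to the unitary group}

Every matrix of norm at most one has the form $V\diag(s)W$, with
$V,W\in\cU_n$ and $s\in[0,1]^n$. For a polynomial $p$, the maximum principle
applied to $z\mapsto p(V\diag(z)W)$ on the polydisc gives
$|p(V\diag(s)W)|\le\max_{\cU_n}|p|$. So restriction maps
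$\cP_d(\cL(\ell_2^n))$ isometrically onto a subspace $S\subset C(\cU_n)$.
This subspace is invariant under left and right translations. By
Lemma~\ref{lem:group} it is accessible, and so $\blam(S)=\|k_I\|_1$.

\subsubsection{The high-dimensional limit}

\begin{lemma}\label{lem:moment}
If $n\ge m$, then
$\displaystyle\E|\tr U|^{2m}\le m!\,\Bigl(\frac{n}{n-m+1}\Bigr)^m$.
\end{lemma}

\begin{proof}
Write $u^\alpha=\prod_jU_{jj}^{\alpha_j}$. These monomials are pairwise
orthogonal, because Haar measure is invariant under multiplication by
diagonal unitary matrices. Hence
\[
 \E|\tr U|^{2m}
 =\sum_{|\alpha|=m}\Bigl(\frac{m!}{\alpha!}\Bigr)^2\,\E|u^\alpha|^2 .
\]
We may draw the columns of $U$ in any fixed order, each uniformly from the
unit sphere of the orthogonal complement $F$ of the earlier ones. Indeed, the
resulting law on $\cU_n$ is left-invariant. Given $\alpha$, draw first the
columns $j$ with $\alpha_j>0$. There are at most $m$ of them, so
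$\dim F\ge n-m+1$ at each of these steps. The entry $U_{jj}$ is the inner
product of the new column with the projection of $e_j$ onto $F$, a vector of
length at most one. By \eqref{eq:sphere}, the conditional expectation of
$|U_{jj}|^{2\alpha_j}$ given the earlier columns is at most
$\alpha_j!/(n-m+1)^{\alpha_j}$. Thus
$\E|u^\alpha|^2\le\alpha!/(n-m+1)^m$, and \eqref{eq:multi} finishes the
proof.
\end{proof}

\begin{proof}[Proof of \eqref{eq:main}]
Apply Proposition~\ref{prop:criterion} with $K_n=\cU_n$, $D_n=n^2$, $x_n=I$
and $Y_n=\tr$. We have $\tr I=\sqrt{D_n}$, and Lemma~\ref{lem:moment} gives
the moment condition. The equivalent form of the limit follows from
\eqref{eq:dim}.
\end{proof}

\subsubsection{The exact formula}

We need the Bochner--Hua formula at the points $tI$. As in one variable, it
is proved by moving the contour.

\begin{lemma}\label{lem:BH}
For every holomorphic polynomial $p$ on $\cL(\ell_2^n)$ and $0\le t<1$,
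\[
 \int_{\cU_n}\frac{p(U)}{\det(I-tU^*)^n}\,dU=p(tI).
\]
\end{lemma}

\begin{proof}
Consider the holomorphic $n^2$-form
$\omega=(\det Z)^{-n}\bigwedge_{i,j}dZ_{ij}$ on $GL_n(\C)$. It is
left-invariant, since the linear map $Z\mapsto AZ$ has determinant
$(\det A)^n$. Its restriction to the $n^2$-dimensional real manifold $\cU_n$
is non-zero, since a real basis of the tangent space at $I$, the
skew-Hermitian matrices, is a complex basis of $\cL(\ell_2^n)$. So, once
$\cU_n$ is oriented, $\omega$ restricts to $c\,dU$ for a constant $c\neq0$.

The form $\eta=p(Z+tI)\,\omega$ is holomorphic of top degree, hence closed.
The maps $\phi_s(U)=U-sI$, $0\le s\le t$, form a homotopy of maps
$\cU_n\to GL_n(\C)$. By Stokes' theorem,
$\int_{\cU_n}\phi_t^*\eta=\int_{\cU_n}\phi_0^*\eta$. After division by $c$,
this reads
\[
 \int_{\cU_n}p(U)\,\frac{(\det U)^n}{\det(U-tI)^n}\,dU
 =\int_{\cU_n}p(U+tI)\,dU .
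\]
The left-hand side is the integral in the statement. The right-hand side is
$p(tI)$, since invariance under $U\mapsto e^{i\theta}U$ shows that
homogeneous polynomials of positive degree have integral zero.
\end{proof}

\begin{proof}[Proof of \eqref{eq:exact}]
For $0\le t<1$, diagonalizing $U$ and expanding each exponential gives
\[
 \det(I-tU)^{-n}=\prod_{r\ge1}\exp\Bigl(\frac{n\tr(U^r)}{r}\,t^r\Bigr)
 =\sum_{m\ge0}c_m(U)\,t^m,\qquad
 c_m(U):=\sum_{\mu\vdash m}\frac{n^{\ell(\mu)}}{z_\mu}
 \prod_{j=1}^{\ell(\mu)}\tr(U^{\mu_j}).
\]
The series converges uniformly in $U$, since $|c_m(U)|\le c_m(I)$. For
$p\in S$, Lemma~\ref{lem:BH} therefore says that
$\sum_m\langle p,c_m\rangle\,t^m=t^dp(I)$. Comparing coefficients gives
$\langle p,c_d\rangle=p(I)$. Since $c_d$ is a $d$-homogeneous polynomial, it
belongs to $S$. Hence $k_I=c_d$ and $\blam(S)=\|c_d\|_1$, which is
\eqref{eq:exact}.
\end{proof}

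\end{document}
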